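\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\tr}{\widetilde r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Maximum estimates for Forchheimer gas flows]{A short proof of the maximum estimates for Forchheimer gas flows in heterogeneous porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isentropic gas flow of Forchheimer type in a heterogeneous porous medium obeys a doubly nonlinear parabolic equation with a nonlinear Robin condition. Celik, Hoang and Kieu bounded its solutions for short time in terms of the data, assuming only integrability of the weights. We give a short proof of their theorem, under the same hypotheses and with exponents that are at least as good. One energy inequality on level sets yields both the integral estimate and, by De Giorgi's method with a single fixed power of the solution, the maximum estimate. The only results quoted are the classical Sobolev and trace inequalities.
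\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the model}\label{intro}

Consider a gas with density $\rho$, velocity $v$ and pressure $P$ in a porous medium. At high Reynolds numbers, Darcy's law gives way to the generalized Forchheimer law
\[
g(x,\rho|v|)\,v=-\nabla P+\rho\vec g,\qquad g(x,\zeta)=\sum_{i=0}^N a_i(x)\zeta^{\bar\alpha_i}.
\]
Here $\vec g$ is gravity, $N\ge1$, $0=\bar\alpha_0<\dots<\bar\alpha_N$, all $a_i\ge0$, and $a_0,a_N>0$. Let $\mathbf X(x,\cdot)$ be the inverse of the vector field $w\mapsto g(x,|w|)w$. The law then reads $\rho v=-\mathbf X(x,\rho\nabla P-\rho^2\vec g)$.

For an isentropic gas $P=c\rho^\gamma$. Hence $\rho\nabla P=\nabla u$, where $\rho$ is a constant multiple of $u^\lambda$ and $\lambda=1/(\gamma+1)$. Conservation of mass and a prescribed volumetric flux on the boundary lead to
\begin{equation}\label{pb}
\begin{cases}
\phi(x)(u^\lambda)_t=\nabla\cdot\mathbf X(x,\nabla u+\mathbf Z(u))&\text{in }U\times(0,\infty),\\
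\mathbf X(x,\nabla u+\mathbf Z(u))\cdot\vec\nu+\psi(x,t)u^\lambda=0&\text{on }\Gamma\times(0,\infty),\\
u(x,0)=u_0(x)&\text{in }U.
\end{cases}
\end{equation}
We work in the generality of \cite{CHK}. The set $U\subset\R^n$, $n\ge2$, is open and bounded, with $C^1$ boundary $\Gamma$ and outer normal $\vec\nu$. The function $\phi$ is positive, $\lambda>0$ is arbitrary, and $|\mathbf Z(u)|\le C_Zu^{2\lambda}$.

For homogeneous media, maximum estimates were obtained by Moser's iteration in \cite{CHK1,CHK2}. Celik, Hoang and Kieu \cite{CHK} extended them to \eqref{pb}. Their main result, \cite[Theorem 4.6]{CHK}, is Theorem \ref{main} below, and theirs is the only earlier proof known to us. It develops Sobolev, trace and parabolic Sobolev inequalities with several weights, and tests the equation with an unbounded sequence of powers of $u$. Every constant has to be followed along this sequence, and the resulting non-homogeneous recurrence is solved by means of infinite products.

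We keep the power fixed and test with $(u^{\alpha-\lambda}-k^{\alpha-\lambda})^+$. This has two advantages. First, the source terms at level $k$ are those at level $0$, restricted to $\{u>k\}$, so one inequality serves the whole paper. Second, above a level $K$ one has $(u/K)^{s}\le (u/K)^\beta$ for all $s\le\beta$. Thus one integral of $(u/K)^\beta$ controls all the nonlinearities.

The method of level sets is De Giorgi's \cite{DG}; see \cite{LSU} for parabolic equations. Its closest earlier uses are by Celik and Hoang \cite{CH2}, with weights, for slightly compressible flows with Dirichlet data, and by Winkert and Zacher \cite{WZ}, without weights, for nonlinear boundary conditions. Recurrences with several powers, like \eqref{rec} below, are treated in \cite[Lemma A.2]{HKP}. Deriving weighted Sobolev inequalities from H\"older's inequality is an old device \cite{MS}, also used in \cite{CH2,CHK}. Our handling of the boundary term and the exponents in Theorem \ref{Lalpha} follow \cite{CHK}.

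Section \ref{ineq} proves the energy inequality. Section \ref{intsec} applies it with $k=0$ to obtain integral estimates, including a range of parameters that the argument of \cite{CHK} misses. Section \ref{maxsec} applies it with $k>0$ and proves the main theorem.

\section{Inequalities with weights}\label{ineq}

Write $q'=q/(q-1)$, $s^+=\max\{s,0\}$ and $s^-=(-s)^+$. Throughout,
\[
a=\frac{\bar\alpha_N}{\bar\alpha_N+1},\qquad p=2-a,\qquad d=p-1-\lambda,\qquad \ell=2\lambda p-\lambda-1.
\]
In the notation of \cite{CHK}, $d=1-a-\lambda$ and $\ell=\lambda(3-2a)-1$. With $M_*=\max_ia_i$, the weights are
\[
W_1=\frac{a_N^a}{2NM_*},\quad W_2=\frac{NM_*}{a_N^{1-a}\min\{a_0,a_N\}},\quad W_3=W_1+W_2^pW_1^{1-p},\quad W_4=W_1^{-\frac1{p-1}}.
\]
The space $L^q_\phi$ refers to the measure $\phi\dd x$, or to $\phi\dd x\dd t$ in space-time. We omit $\dd x$, $\dd S$, $\dd t$ when no confusion can arise. For $q>1$ and $w,f\ge0$, H\"older's inequality reads
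\begin{equation}\label{hol}
\int_Uwf\le[w]_q\|f\|_{L^q_\phi(U)},\qquad\text{where }[w]_q=\|w/\phi\|_{L^{q'}_\phi(U)}.
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $U$, $C_Z$ and the exponents.

We quote the classical Sobolev and trace inequalities \cite[Chapter 5]{Ev}: for $f\in W^{1,1}(U)$ and $1\le q<n$,
\begin{equation}\label{classical}
\|f\|_{L^{nq/(n-q)}}\le C\big(\|\nabla f\|_{L^q}+\|f\|_{L^1}\big),\qquad \int_\Gamma|f|\le C\int_U\big(|f|+|\nabla f|\big).
\end{equation}

\subsection{The flux}
The bounds
\begin{equation}\label{flux}
|\mathbf X(x,y)|\le W_2|y|^{p-1},\qquad \mathbf X(x,y)\cdot y\ge W_1|y|^p-a_N/2
\end{equation}
come from \cite[Lemma 1.1]{CH1}. To check them, let $\zeta=|\mathbf X(x,y)|$. Then $|y|=\zeta g(x,\zeta)\ge a_N\zeta^{1+\bar\alpha_N}$, so $\zeta\le(|y|/a_N)^{1-a}$, which gives the first bound. If $|y|\ge a_N$, it also gives $g(x,\zeta)\le 2NM_*(|y|/a_N)^a$, whence $\mathbf X\cdot y=|y|^2/g\ge W_1|y|^p$. If $|y|<a_N$, then $W_1|y|^p\le a_N/2$.

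Take $y=\nabla u+\mathbf Z$ in \eqref{flux} and use Young's inequality and $|y|^p\ge2^{1-p}|\nabla u|^p-|\mathbf Z|^p$. We get
\begin{equation}\label{coer}
\begin{aligned}
\mathbf X(x,\nabla u+\mathbf Z(u))\cdot\nabla u&\ge W_1|y|^p-W_2|y|^{p-1}|\mathbf Z|-a_N/2\\
&\ge2^{-p}W_1|\nabla u|^p-CW_3u^{2\lambda p}-a_N/2.
\end{aligned}
\end{equation}

\subsection{Sobolev inequality}
Fix once and for all a number $r_1$ with
\begin{equation}\label{rone}
\frac n{n+p}<r_1<1\le r_1p,
\end{equation}
and set
\[
r_*=1+\frac pn-\frac1{r_1}\in(0,1),\qquad \kappa=1+\frac{r_*}2,\qquad \chi=\frac1{1-r_*/2}>\kappa,
\]
\[
\mathcal N_2=\Big(\int_U\phi^{\frac2{r_*}-1}\Big)^{\frac{r_*}2}\Big[\Big(\int_UW_1^{-\frac{r_1}{1-r_1}}\Big)^{1-r_1}+\Big(\int_U\phi^{-\frac{r_1}{1-r_1}}\Big)^{1-r_1}\Big]^{\frac1{r_1}}.
\]

\begin{lemma}\label{sob}
For $0\le f\in W^{1,1}(U)$,
\begin{align}
\|f^p\|_{L^{1/(1-r_*)}}&\le C\|W_1^{-1}\|_{L^{r_1/(1-r_1)}}\int_UW_1|\nabla f|^p+C\|f\|_{L^1}^p,\label{S1}\\
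\|f^p\|_{L^\chi_\phi}&\le C\mathcal N_2\int_U\big(W_1|\nabla f|^p+\phi f^p\big).\label{S2}
\end{align}
\end{lemma}
\begin{proof}
Let $q=r_1p\in[1,n)$, so that $nq/(n-q)=p/(1-r_*)$. For $w>0$, H\"older's inequality gives $\|F\|_{L^q}^p\le\|w^{-1}\|_{L^{r_1/(1-r_1)}}\int_Uw|F|^p$. With $(F,w)=(\nabla f,W_1)$, this turns \eqref{classical} into \eqref{S1}. For \eqref{S2}, use it also with $(F,w)=(f,\phi)$ to bound $\|f\|_{L^1}\le C\|f\|_{L^q}$, and apply H\"older's inequality in the form $\|f^p\|_{L^\chi_\phi}\le(\int_U\phi^{2/r_*-1})^{r_*/2}\|f^p\|_{L^{1/(1-r_*)}}$.
\end{proof}

\subsection{Energy inequality on level sets}
From now on $u\ge0$ is a solution of \eqref{pb}. Given $\alpha>\lambda+1$ and $k\ge0$, let $U_k=\{x\in U:u(x,t)>k\}$ and
\[
G_k=\alpha\int_0^u\xi^{\lambda-1}(\xi^{\alpha-\lambda}-k^{\alpha-\lambda})^+\dd\xi,\qquad f_k=\big(u^{\frac{\alpha+d}p}-k^{\frac{\alpha+d}p}\big)^+,
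\]
\[
E(t)=\int_U\phi\,G_k,\qquad D(t)=\int_{U_k}W_1u^{\alpha-\lambda-1}|\nabla u|^p=\Big(\frac p{\alpha+d}\Big)^p\int_UW_1|\nabla f_k|^p.
\]
As in \cite{CHK}, the estimates are \emph{a priori}: $u$ is taken regular enough for the computations. We test the equation with $1$ and with truncations of $u^{\alpha-\lambda}$, use the chain rule, and take $E$ absolutely continuous and $D$ integrable in time. We do not assume that $u$ is bounded.

Note that $G_0=u^\alpha$. Both $G_k$ and $f_k$ vanish outside $U_k$, and on $U_k$
\begin{equation}\label{Gf}
\frac{(u-k)^{\alpha+1}}{2u}\le G_k\le u^\alpha,\qquad (u-k)^{\alpha+d}\le f_k^p\le u^{\alpha+d}.
\end{equation}
Indeed, since $\alpha-\lambda>1$, the integrand in $G_k$ is at least $\xi^{\alpha-1}(1-k/\xi)\ge(\xi-k)^\alpha/u$ for $k<\xi<u$. The lower bound for $f_k$ holds because $(\alpha+d)/p>1$.

Given also $r>0$, put
\[
\tr=d+p'(r-d),\quad \theta_1=\frac\alpha{\alpha+r},\quad \theta_2=\frac\alpha{\alpha+p'r},\quad m(t)=\int_\Gamma(\psi^-)^{\frac{\alpha+r}r},
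\]
\[
R_1=\int_{U_k}W_3u^{\alpha+\ell},\quad R_2=\int_{U_k}a_Nu^{\alpha-\lambda-1},\quad R_3=\int_{U_k}u^{\alpha+r},\quad R_4=\int_{U_k}W_4u^{\alpha+\tr}.
\]
These four powers of $u$ are positive, since $\ell>-\lambda-1$ and $\tr=p'r-d/(p-1)>-1$.

\begin{lemma}\label{energy}
With constants independent of $k$,
\begin{equation}\label{en}
E'+cD\le C\big(R_1+R_2+m^{1-\theta_1}R_3^{\theta_1}+m^{1-\theta_2}R_4^{\theta_2}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $F=(u^\alpha-k^\alpha)^+$, and test \eqref{pb} with $(u^{\alpha-\lambda}-k^{\alpha-\lambda})^+$. The product of this test function and $u^\lambda$ is at most $F$. Hence \eqref{coer} gives
\begin{equation}\label{test}
E'+cD\le C(R_1+R_2)+C\int_\Gamma\psi^-F.
\end{equation}
By the trace inequality for $F^{1/\theta_1}$ and H\"older's inequality,
\begin{equation}\label{trace}
\int_\Gamma F^{1/\theta_1}\le C\int_{U_k}\big(u^{\alpha+r}+u^{\alpha+r-1}|\nabla u|\big)\le C\big(R_3+D^{1/p}R_4^{1/p'}\big).
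\end{equation}
Since $\theta_1/p'=\theta_2(1-\theta_1/p)$, it follows that
\[
\int_\Gamma\psi^-F\le m^{1-\theta_1}\Big(\int_\Gamma F^{1/\theta_1}\Big)^{\theta_1}
\le Cm^{1-\theta_1}R_3^{\theta_1}+CD^{\theta_1/p}\big(m^{1-\theta_2}R_4^{\theta_2}\big)^{1-\theta_1/p}.
\]
Insert this in \eqref{test} and absorb $D$ by Young's inequality.
\end{proof}

\section{Integral estimates}\label{intsec}

In this section $k=0$. Constants may now depend on the weights, but not on $T$, $u$, $u_0$ or $\psi$. Fix
\begin{equation}\label{ra}
r>\max\{0,\ell\},\qquad \alpha>\max\Big\{\lambda+1,\frac{2p'(r-d)}{r_*}\Big\},
\end{equation}
and set
\[
V(t)=1+\int_U\phi u^\alpha,\qquad V_0=V(0),\qquad M(t)=1+\int_\Gamma(\psi^-)^{\frac{\alpha+r}r}.
\]
By Young's inequality, \eqref{en} implies
\begin{equation}\label{en0}
V'+cD\le C(M+R_1+R_2+R_3+R_4).
\end{equation}

For $s\in\{r,\tr\}$ define
\[
\Theta(s)=\frac{\alpha+2s}{\alpha(1+r_*)+2d},\qquad \Lambda(s)=\frac{s-d\,\Theta(s)}{1-\Theta(s)},\qquad \Xi(s)=(1-\Theta(s))\Big(1+\frac{\Lambda(s)}\alpha\Big),
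\]
and let
\begin{equation}\label{mumax}
\mu_{\max}=\max\{\Lambda(r),\tr,\Lambda(\tr)\}.
\end{equation}
The integrability conditions of \cite[Proposition 3.1]{CHK} concern
\begin{equation}\label{KK}
\begin{aligned}
\mathcal K_1&=\int_U\phi^{-1},&\mathcal K_2&=\int_U\phi^{-\frac{\alpha+d}{\alpha(p-1)-d}},&\mathcal K_3&=\int_Ua_N^{\frac\alpha{\lambda+1}}\phi^{1-\frac\alpha{\lambda+1}},\\
\mathcal K_4&=\int_UW_1^{-\frac{r_1}{1-r_1}},&\mathcal K_5&=\int_UW_3^{\frac{\alpha+r}{r-\ell}},&\mathcal K_6&=\int_U\phi^{-1}W_4^{1/\Xi(\tr)}.
\end{aligned}
\end{equation}
Finally, for a constant $Z_*>0$, write
\begin{equation}\label{Vcal}
\delta_t=\frac{3Z_*\mu_{\max}}\alpha V_0^{\mu_{\max}/\alpha}\int_0^tM(\tau)\dd\tau,\qquad \mathcal V(t)=V_0(1-\delta_t)^{-\alpha/\mu_{\max}}.
\end{equation}

\begin{theorem}\label{Lalpha}
Let $r\ge d$, and let the integrals \eqref{KK} be finite. Then $\mu_{\max}>0$, and there is a constant $Z_*>0$ such that $V(t)\le\mathcal V(t)$ whenever $\delta_t<1$.
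\end{theorem}
\begin{proof}
We have $\mu_{\max}\ge\tr\ge r$, so $\mu_{\max}>0$ and $\mu_{\max}\ge d$. Young's inequality gives $R_1\le R_3+\mathcal K_5$ and $R_2\le V+\mathcal K_3$. It remains to bound $R_3$ and $R_4$.

Let $H=\|u^{\alpha+d}\|_{L^{1/(1-r_*)}}$. Since $(\alpha+d)/p<\alpha$ and $\mathcal K_2<\infty$, H\"older's inequality gives $\|f_0\|_{L^1}^p\le CV^{1+d/\alpha}$. Hence, by \eqref{S1} and $\mathcal K_4<\infty$,
\[
H\le C\big(D+V^{1+d/\alpha}\big).
\]
Let $(w,s)$ be $(1,r)$ or $(W_4,\tr)$. Then $0<\Theta<1$ by \eqref{ra}, and the definitions give
\[
\Theta(\alpha+d)+\Xi\alpha=\alpha+s,\qquad \Theta(1-r_*)+2\Xi=1.
\]
The integral of $\phi^{-1}w^{1/\Xi}$ is $\mathcal K_1$ or $\mathcal K_6$. H\"older's inequality with three factors and Young's inequality now yield, for any $\epsilon>0$,
\[
\int_Uwu^{\alpha+s}=\int_U(u^{\alpha+d})^\Theta(\phi u^\alpha)^\Xi(\phi^{-1}w^{1/\Xi})^\Xi\le CH^\Theta V^\Xi\le\epsilon H+C_\epsilon V^{1+\Lambda(s)/\alpha}.
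\]
Choose $\epsilon$ small enough to absorb $D$ in \eqref{en0}. As $M,V\ge1$, we obtain $V'\le3Z_*MV^{1+\mu_{\max}/\alpha}$ for some $Z_*$. Integration gives $V(t)^{-\mu_{\max}/\alpha}\ge V_0^{-\mu_{\max}/\alpha}(1-\delta_t)$.
\end{proof}

The proof of \cite[Proposition 3.1]{CHK} relies on the inequality $\tr>r$. Since $\tr-r=(r-d)/(p-1)$, that proof does not cover $r<d$, although the statement of \cite[Theorem 4.6]{CHK} allows it. The next proposition is needed only for this range. There diffusion dominates the sources, and the mass balance closes the estimate.

\begin{proposition}\label{small}
Let $r<d$. Suppose $\mathcal N_2<\infty$ and $[w]_\chi<\infty$ for $w=W_3,a_N,1,W_4$. Then there is a constant $c_*>0$ such that $\int_0^TM\le c_*$ implies $V\le CV_0$ on $[0,T]$.
\end{proposition}
\begin{proof}
Take $c_*\le1$, so that $T\le1$; the constants below do not depend on $c_*$. Note that $\int_U\phi<\infty$, because $\mathcal N_2<\infty$. Put
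\[
H=\|u^{\alpha+d}\|_{L^\chi_\phi},\qquad S=V_0^{1/\alpha}+\sup_{[0,T]}\Big(\int_U\phi u^\lambda\Big)^{1/\lambda}\in[1,\infty).
\]
Interpolation between the powers $\lambda$ and $\chi(\alpha+d)$ gives $\int_U\phi u^{\alpha+d}\le\epsilon H+C_\epsilon S^{\alpha+d}$. So $H\le C(D+S^{\alpha+d})$ by \eqref{S2}.

By \eqref{hol}, each of the four weights satisfies $\int_Uw<\infty$ and $\int_Uwu^{\alpha+d}\le CH$. The powers of $u$ in $R_1,\dots,R_4$ are less than $\alpha+d$, so $R_i\le\epsilon H+C_\epsilon$. Moreover $V^{1+d/\alpha}\le C(1+H)$, and \eqref{trace} with $r$ replaced by $d$ gives $\int_\Gamma u^{\alpha+d}\le C(D+H)$. Thus \eqref{en0} yields
\[
V'+cV^{1+d/\alpha}+c\int_\Gamma u^{\alpha+d}\le C(M+S^{\alpha+d}).
\]
In particular, $V'\le CM$ whenever $V$ exceeds a fixed multiple of $S^\alpha$. Hence $V\le CS^\alpha$ on $[0,T]$. Integration also gives $\int_0^T\!\int_\Gamma u^{\alpha+d}\le CS^{\alpha+d}$.

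Now test \eqref{pb} with $1$. Since $\lambda(\alpha+r)/\alpha<\alpha+d$, H\"older's inequality gives
\[
\int_U\phi u^\lambda\le\int_U\phi u_0^\lambda+\int_0^T\!\!\int_\Gamma\psi^-u^\lambda\le CV_0^{\lambda/\alpha}+Cc_*^{r/(\alpha+r)}S^\lambda.
\]
So $S^\lambda$ obeys a bound of the same form, and $S^\alpha\le CV_0$ if $c_*$ is small.
\end{proof}

\section{Estimates for the essential supremum}\label{maxsec}

The following hypotheses are those of \cite[Assumption 4.4 and Theorem 4.5]{CHK}.

\begin{assumption}\label{ass}
The number $r_1$ satisfies \eqref{rone}, and $1<\tk<\sqrt\kappa$. The numbers $p_1,\dots,p_5>1$ satisfy
\[
p_1,\ p_2,\ p_3p_4,\ p_6<\tk,\qquad\text{where }p_6=\frac{p_5(pp_3-1)}{p-1}.
\]
Both $\mathcal N_2$ and
\[
\mathcal N_1=\Big(1+\int_U\phi\Big)\Big(1+[W_3]_{p_1}+[a_N]_{p_2}+[1]_{p_4}^{1/p_3}+[W_4]_{p_5}^{p_5/p_6}\Big)
\]
are finite. Finally,
\begin{equation}\label{alp0}
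\alpha_0>\max\Big\{\lambda+1,\frac{-2d}{r_*},\frac d{\tk-1},\frac{p_1\ell}{\tk-p_1},\frac{-p_5d}{(p-1)(\tk-p_6)},\frac{-d}{\kappa-\tk^2}\Big\}.
\end{equation}
\end{assumption}

Set
\[
\beta=\tk\alpha_0,\qquad \mathcal N_3=\max\{\mathcal N_1,\mathcal N_2\},\qquad \Psi_T=1+\Big(\int_0^T\!\!\int_\Gamma(\psi^-)^{p_3'}\Big)^{1-p_5/p_6}.
\]
Six terms will occur in the proof. Each is described by a pair $(\pi_i,e_i)$:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
\pi_i&p_1&p_2&p_3p_4&p_6&1&1\\
e_i&\ell&-\lambda-1&0&-d/(pp_3-1)&0&d
\end{array}
\]
Assumption \ref{ass} gives directly
\begin{equation}\label{pairs}
\pi_i<\tk<\kappa,\qquad \pi_i(\alpha_0+e_i)<\beta,\qquad \eta:=\kappa\alpha_0+d-\beta>(\tk-1)\beta>0.
\end{equation}
Consequently,
\[
b_i:=\beta\Big(\frac\kappa{\pi_i}-1\Big)>0,\qquad \eta_i:=b_i+d-\kappa e_i=\eta+\kappa\Big(\frac\beta{\pi_i}-\alpha_0-e_i\Big)>\eta.
\]
Our exponents are
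\begin{equation}\label{exps}
\widetilde\mu=\min_i\frac{b_i}{\eta_i},\qquad\widetilde\nu=\max_i\frac{b_i}{\eta_i},\qquad\omega_1=\omega_2=\frac\kappa\eta,\qquad\omega_3=\frac{1+\kappa}\eta.
\end{equation}

\begin{theorem}[{cf. \cite[Theorem 4.5]{CHK}}]\label{Linf}
Under Assumption \ref{ass}, let $T>0$, $\sigma\in(0,1)$ and $Y=\|u\|_{L^\beta_\phi(U\times(0,T))}$. Then
\begin{equation}\label{Li}
\|u\|_{L^\infty(U\times(\sigma T,T))}\le C(1+T)^{\omega_1}\Big(1+\frac1{\sigma T}\Big)^{\omega_2}\mathcal N_3^{\omega_3}\Psi_T^{\omega_2}\max\{Y^{\widetilde\mu},Y^{\widetilde\nu}\},
\end{equation}
where $C$ depends only on $U$, $C_Z$ and the exponents.
\end{theorem}
\begin{proof}
We may assume $0<Y<\infty$ and $\Psi_T<\infty$. Write $\alpha=\alpha_0$ and $\mathcal A=(1+T)(1+\frac1{\sigma T})\mathcal N_1\Psi_T$. For $K>0$ to be chosen and $j\ge0$, let
\[
k_j=K(2-2^{-j}),\qquad t_j=\sigma T(1-2^{-j}),
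\]
\[
A_j=\{(x,t)\in U\times(t_j,T):u>k_j\},\qquad z_j=\iint_{A_j}\phi\,(u/K)^\beta.
\]
Since $u>K$ on $A_j$, H\"older's inequality gives, for $q>1$ and $qs\le\beta$,
\begin{equation}\label{level}
\iint_{A_j}wu^s\le K^s\iint_{A_j}w\,(u/K)^{\beta/q}\le(1+T)[w]_qK^sz_j^{1/q}.
\end{equation}
This also holds for $w=\phi$ and $q=1$, with $[\phi]_1=1$.

\medskip\noindent\emph{Step 1: the energy is controlled by $z_j$.}
Apply Lemma \ref{energy} with $k=k_j$ and $r=(p_3-1)\alpha$. For this choice,
\[
\theta_1=\frac1{p_3},\quad\theta_2=\frac{p_5}{p_6},\quad\alpha+r=\frac{\alpha+e_3}{\theta_1},\quad\alpha+\tr=\frac{\alpha+e_4}{\theta_2},\quad m=\int_\Gamma(\psi^-)^{p_3'}.
\]
As $\theta_2<\theta_1$, both $(\int_0^Tm)^{1-\theta_1}$ and $(\int_0^Tm)^{1-\theta_2}$ are at most $\Psi_T$. Define
\[
\mathcal E_j=\sup_{(t_{j+1},T)}E+\int_{t_{j+1}}^TD+\iint_{A_j}\phi u^{\alpha+d}.
\]
Multiply \eqref{en} by $\min\{1,(t-t_j)^+/(t_{j+1}-t_j)\}$ and integrate. By H\"older's inequality in time and $G_k\le u^\alpha$,
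\begin{multline*}
\mathcal E_j\le C\Big\{\int_{t_j}^TR_1+\int_{t_j}^TR_2+\Psi_T\Big(\int_{t_j}^TR_3\Big)^{\theta_1}+\Psi_T\Big(\int_{t_j}^TR_4\Big)^{\theta_2}\\
+\frac{2^j}{\sigma T}\iint_{A_j}\phi u^\alpha+\iint_{A_j}\phi u^{\alpha+d}\Big\}.
\end{multline*}
Apply \eqref{level} to the six integrals with $q=p_1,p_2,p_4,p_5,1,1$, in this order. For the $i$-th integral, $qs=\pi_i(\alpha+e_i)<\beta$ by \eqref{pairs}. We obtain
\begin{equation}\label{step1}
\mathcal E_j\le C2^j\mathcal A\sum_{i=1}^6K^{\alpha+e_i}z_j^{1/\pi_i}.
\end{equation}

\medskip\noindent\emph{Step 2: $z_{j+1}$ is controlled by the energy.}
On $A_{j+1}$ we have $u-k_j\ge2^{-j-2}u$, so \eqref{Gf} gives $u^{\kappa\alpha+d}\le C^{j+1}f_{k_j}^pG_{k_j}^{r_*/2}$ there. Use first $\kappa\alpha+d>\beta$, then H\"older's inequality with $1/\chi+r_*/2=1$, and then \eqref{S2}:
\[
K^{\kappa\alpha+d}z_{j+1}\le\iint_{A_{j+1}}\phi u^{\kappa\alpha+d}\le C^{j+1}\int_{t_{j+1}}^T\|f_{k_j}^p\|_{L^\chi_\phi}E^{r_*/2}\dd t\le C^{j+1}\mathcal N_2\,\mathcal E_j^\kappa.
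\]
Together with \eqref{step1}, this gives a constant $B>1$, depending only on $U$, $C_Z$ and the exponents, such that
\begin{equation}\label{rec}
z_{j+1}\le B^{j+1}\mathcal N_3\mathcal A^\kappa\sum_{i=1}^6K^{\kappa e_i-d}z_j^{\kappa/\pi_i}.
\end{equation}

\medskip\noindent\emph{Step 3: choice of $K$.}
Define $L>1$ by $L^{\kappa/\tk-1}=B$, and take
\[
K=\max_i\big(6BL\,\mathcal N_3\mathcal A^\kappa Y^{b_i}\big)^{1/\eta_i}.
\]
We claim that $z_j\le L^{-j}(Y/K)^\beta$. This is clear for $j=0$. If it holds for $j$, then
\[
K^{\kappa e_i-d}z_j^{\kappa/\pi_i-1}\le B^{-j}Y^{b_i}K^{-\eta_i}\le\big(6B^{j+1}L\,\mathcal N_3\mathcal A^\kappa\big)^{-1},
\]
and \eqref{rec} gives $z_{j+1}\le z_j/L$. This proves the claim, and so $z_j\to0$. Since $\phi>0$, we conclude that $u\le2K$ almost everywhere in $U\times(\sigma T,T)$. As $\eta_i>\eta$ and $\mathcal N_3,\mathcal A\ge1$, estimate \eqref{Li} follows.
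\end{proof}

We can now prove the main theorem.

\begin{theorem}[{cf. \cite[Theorem 4.6]{CHK}}]\label{main}
Under Assumption \ref{ass}, suppose
\[
r>\max\{0,\ell\}\qquad\text{and}\qquad\alpha_0>\frac{2p'(r-d)}{\tk r_*}.
\]
Use the notation of Section \ref{intsec} with $\alpha=\beta$. If $r\ge d$, assume that the integrals \eqref{KK} are finite, and let $\mu_{\max}$ be given by \eqref{mumax}. If $r<d$, let $\mu_{\max}$ be any positive number.

Then there are $Z_*,\widehat C>0$, independent of $T$, $\varepsilon$, $u$, $u_0$ and $\psi$, with the following property. If $T>0$ satisfies
\begin{equation}\label{Tsmall}
\int_0^TM(\tau)\dd\tau<\frac\beta{3Z_*\mu_{\max}}V_0^{-\mu_{\max}/\beta}
\end{equation}
and $0<\varepsilon<\min\{1,T\}$, then
\begin{equation}\label{Lb1}
\|u\|_{L^\infty(U\times(\varepsilon,T))}\le\widehat C\varepsilon^{-\omega_2}(1+T)^{\omega_1}\mathcal N_3^{\omega_3}\Psi_T^{\omega_2}\max\Big\{\Big(\int_0^T\mathcal V\Big)^{\widetilde\mu/\beta},\Big(\int_0^T\mathcal V\Big)^{\widetilde\nu/\beta}\Big\}
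\end{equation}
and
\begin{equation}\label{Lb2}
\|u\|_{L^\infty(U\times(\varepsilon,T))}\le\frac{\widehat C\varepsilon^{-\omega_2}(1+T)^{\omega_1+\widetilde\nu/\beta}}{(1-\delta_T)^{\widetilde\nu/\mu_{\max}}}\,\mathcal N_3^{\omega_3}\Psi_T^{\omega_2}\big(1+\|u_0\|_{L^\beta_\phi(U)}\big)^{\widetilde\nu}.
\end{equation}
\end{theorem}
\begin{proof}
The number $\alpha=\beta$ satisfies \eqref{ra}, and \eqref{Tsmall} means that $\delta_T<1$.

If $r\ge d$, Theorem \ref{Lalpha} provides $Z_*$ and gives $V\le\mathcal V$ on $[0,T]$. If $r<d$, Proposition \ref{small} applies, because $\mathcal N_1,\mathcal N_2<\infty$ and all $p_i<\chi$. Take $Z_*=\beta/(3\mu_{\max}c_*)$. Then \eqref{Tsmall} implies $\int_0^TM\le c_*$, so $V\le CV_0\le C\mathcal V$.

In both cases $Y^\beta\le C\int_0^T\mathcal V$, and Theorem \ref{Linf} with $\sigma=\varepsilon/T$ gives \eqref{Lb1}. By \eqref{Vcal},
\[
\int_0^T\mathcal V\le(1+T)(1-\delta_T)^{-\beta/\mu_{\max}}\big(1+\|u_0\|_{L^\beta_\phi(U)}\big)^\beta.
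\]
The right-hand side is at least $1$ and $\widetilde\mu\le\widetilde\nu$, so \eqref{Lb2} follows.
\end{proof}

Theorem \ref{main} contains \cite[Theorem 4.6]{CHK}. In that statement, the finiteness of \eqref{KK} is assumed through the definition of $Z_*$. For $r<d$ the number \eqref{mumax} need not be positive. When it is positive it is an admissible choice above, and otherwise no $T$ satisfies \eqref{Tsmall}.

\begin{example}
For an ideal gas and the two-term Forchheimer law, $\lambda=a=1/2$ and $d=\ell=0$. All $e_i$ vanish except $e_2=-3/2$. Hence
\[
\widetilde\nu=1,\qquad\widetilde\mu=\frac{b_2}{b_2+3\kappa/2},\qquad\omega_1=\omega_2=\frac\kappa{\alpha_0(\kappa-\tk)}.
\]
In \cite[Example 4.7]{CHK}, the exponent $\widetilde\nu$ is an infinite product greater than $1$.
\end{example}

\begin{remark}
The statements in \cite{CHK} assert only that suitable exponents exist. We check that \eqref{exps} are also at least as good as the values produced by the proof there. Let $\beta_j=\tk^j\alpha_0$, $\Sigma=\sum_{j\ge0}1/\beta_j$, $x_j=\lambda/(\kappa\beta_j)$ and $h=\max_ie_i$. Those values are
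\[
\mu^\circ=\prod_{j\ge0}\frac{1-(\lambda+1)/\beta_j}{1+1/(\kappa\beta_j)},\qquad\nu^\circ=\prod_{j\ge0}\frac{1+h/\beta_j}{1-x_j},\qquad(\omega_1^\circ,\omega_2^\circ,\omega_3^\circ)=(1+\kappa,\kappa,2+\kappa)\,\omega,
\]
with a number $\omega\ge\Sigma$. (We read the entry $3(\lambda-2a)-1$ in \cite[Lemma 4.1]{CHK} as $\ell$, as in its proof.)

By \eqref{pairs}, $1/\eta<\Sigma$, so $\omega_i\le\omega_i^\circ$. Put $b=\eta-d=\alpha_0(\kappa-\tk)\le b_i$. Then $b\Sigma=\kappa+(\kappa-\tk^2)/(\tk-1)>\kappa$. Since $d<1$ and $e_i\ge-\lambda-1$,
\[
\frac{\eta_i}{b_i}=1+\frac{d-\kappa e_i}{b_i}\le1+\Big(\lambda+1+\frac1\kappa\Big)\Sigma\le\frac1{\mu^\circ}.
\]
Next, the last condition in \eqref{alp0} gives $\eta\Sigma>\kappa+d/\alpha_0$. Since $-d<\lambda$ and $\kappa h\ge d$,
\[
\frac{b_i}{\eta_i}\le1+\frac{\kappa h-d}\eta=\Big(1+\frac{\kappa h}b\Big)\Big(1-\frac d\eta\Big)\le(1+h\Sigma)\,\frac{1+\sum_{j\ge1}x_j}{1-x_0}\le\nu^\circ.
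\]
Thus $\mu^\circ\le\widetilde\mu\le\widetilde\nu\le\nu^\circ$, and \eqref{Li}, \eqref{Lb1}, \eqref{Lb2} remain true with the exponents of \cite{CHK}.
\end{remark}

\end{document}
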